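\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathcal{F}_{br}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lead}[1]{\langle #1\rangle}

\title{Positive braids, and coherence for\\ braided monoidal bicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of Gurski's theorem that the free braided
monoidal bicategory on a set is biequivalent to the fundamental 2-groupoid of
the space of labelled configurations in the plane. The classification of
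surface braids is replaced by one induction on the length of a positive braid.
\end{abstract}

\section{Introduction}

Calculations in a braided monoidal category are usually done by drawing braids.
The coherence theorem of Joyal and Street \cite{js} justifies this: two formal
composites of constraint morphisms agree whenever their braids do. One dimension
higher, the relations between braids become invertible 2-cells, and one must ask
when two composites of those 2-cells agree.

The axioms governing these 2-cells were found in stages, in a semistrict
setting, by Kapranov and Voevodsky \cite{kv}, Baez and Neuchl \cite{bn}, and
Crans \cite{cr}. Gurski \cite{gur} proved that they suffice, even in the fully
weak setting. His theorem says that the canonical functor
\[
T:\F(S)\longrightarrow \Pi_2\Big(\coprod_n B(n,\R^2;S)\Big),
\]
from the free braided monoidal bicategory on a set $S$ to the fundamental
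2-groupoid of the $S$-labelled configuration spaces, is a braided monoidal
biequivalence. Its main content is that parallel 2-cells in $\F(S)$ are equal.
Gurski's proof regards 2-cells as surfaces in four-space, invokes Carter and
Saito's classification of surface braids by movie moves \cite{cs}, and derives
each of the ten relevant moves from the axioms.

The closest algebraic result known to us is earlier. Houston
\cite[Theorem 4.2]{hou} showed by term rewriting that, in the free braided Gray
monoid on a multigraph, diagrams of 2-cells commute provided that their source
and target do not involve the inverse braiding. Gurski and Osorno \cite{go} use
positive braids and rewriting for the symmetric case, but take the braided
theorem as an input. Recently Stenzel \cite{st} has identified braided monoidal
bicategories with $E_2$-algebras in bicategories, using the additivity theorem
for $\infty$-operads together with semi-strictification results.

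We prove the full theorem, with weak associativity, weak units and inverse
braidings, by an elementary argument. For each positive braid $\beta$ we choose
one 1-cell $t_\beta$, and we compare all other positive 1-cells representing
$\beta$ with it, by induction on the length of $\beta$. The inductive hypothesis
disposes of every 2-cell that leaves the first crossing of a 1-cell alone. So in
each axiom we need only watch what happens to the first crossing. Read in this
way, three of the four braiding axioms say that a crossing of cables can be
replaced by a crossing of two strands. The fourth axiom and naturality say that
the comparisons between different first crossings form a cocycle. Inverse
braidings are removed by multiplying by a power of the full twist. No normal
forms or critical pairs are needed, and the Zamolodchikov tetrahedron is never
written down.

Induction over the generators dividing a positive braid, using their least common
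multiples, is a known device. It comes from Garside \cite{gar}, from Tits's study
of reduced expressions \cite{tits}, and from Deligne's work on actions of braid
groups on categories \cite{del}; see also \cite{ggm}. It resembles the
Morse-theoretic study of links of vertices, which Curien and Laplante-Anfossi
\cite{cla} apply to coherence for categories. Our contribution is to run such an
induction directly on the axioms of a braiding. We do not use the
two-dimensional results of \cite{tits,del,ggm}, nor any result of \cite{gur}. We
quote four classical theorems, stated in Section 2. The only one about
bicategories is coherence for monoidal bicategories, which Gurski's proof also
uses.

Section 2 collects this background and the definitions. Section 3 describes the
target of $T$. Section 4 proves strictification, which is here a step towards
coherence, whereas in \cite{gur} it is a consequence. Section 5 contains the
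induction and the main theorem.

Functors and transformations are weak unless called strict. We write $f\cdot g$
for the 1-cell ``$f$, then $g$'', use the same dot for whiskering, and multiply
braids in the same order. Vertical composition of 2-cells is written $\circ$, in
the usual right-to-left order.

\section{Background}

This section states the results that we quote and fixes the form of the axioms
that we use.

\subsection{Braids and configuration spaces}

Let $\Br_n$ be the braid group with Artin generators
$\sigma_1,\dots,\sigma_{n-1}$. A braid is \emph{positive} if it is a product of
these generators, and its \emph{length} is the number of factors. We say that
$\alpha$ \emph{divides} $\beta$, and write $\alpha\preceq\beta$, if
$\alpha^{-1}\beta$ is positive. For $J\subseteq\{1,\dots,n-1\}$ let $\Delta_J$
be the product, over the maximal runs $\{i,\dots,j\}$ of consecutive integers in
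$J$, of the positive half twists on the strands $i,\dots,j+1$. Thus
\[
\Delta_{\{i\}}=\sigma_i,\qquad
\Delta_{\{i,i+1\}}=\sigma_i\sigma_{i+1}\sigma_i,\qquad
\Delta_{\{i,i+1,i+2\}}=\Delta_{\{i,i+1\}}\,\sigma_{i+2}\sigma_{i+1}\sigma_i .
\]
Write $\Delta=\Delta_{\{1,\dots,n-1\}}$. The full twist $\Delta^2$ is a pure
braid.

\begin{thm}[Garside \cite{gar}; see also \cite{bs}]\label{garside}
\leavevmode
\begin{enumerate}
\item If $\beta$ is positive and $\sigma_i\preceq\beta$ for all $i\in J$, then
$\Delta_J\preceq\beta$.
\item Any given braid divides $\Delta^{2m}$ for all sufficiently large $m$.
\end{enumerate}
\end{thm}

For a set $S$, let $\B(S)$ be the groupoid whose objects are the words in $S$,
and whose morphisms are the braids whose permutations carry one word to another.
It is braided monoidal under juxtaposition, with braiding the positive crossing
of two cables.

\begin{thm}[Joyal and Street {\cite[Theorem 2.5]{js}}]\label{joyalstreet}
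The canonical functor from the free braided monoidal category on $S$ to $\B(S)$
is an equivalence.
\end{thm}

Let $B(n,\R^2)$ be the space of $n$-element subsets of the plane. Let
$B(n,\R^2;S)$ be its covering space in which each point carries a label from $S$.

\begin{thm}[Fadell and Neuwirth \cite{fan}, Fox and Neuwirth \cite{fon}]
\label{config}
The space $B(n,\R^2)$ is connected and has trivial $\pi_2$. Its fundamental group
is $\Br_n$, with $\sigma_i$ the half-turn exchanging the $i$th and $(i+1)$st of
$n$ points in a row.
\end{thm}

\subsection{Braided monoidal bicategories and 2-categories}

We use the definitions of \cite[Section 2.4]{gur}. A monoidal bicategory has
constraint adjoint equivalences $a,l,r$ and invertible modifications
$\pi,\mu,\lambda,\rho$. A braiding adds a pseudonatural adjoint equivalence
$R_{X,Y}:X\otimes Y\to Y\otimes X$ and two invertible modifications
$R_{(-|-,-)}$ and $R_{(-,-|-)}$, subject to four axioms. A monoidal functor $H$
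has constraint equivalences $\chi:HA\otimes HA'\to H(A\otimes A')$ and
$\iota:I\to HI$, and invertible modifications $\omega,\gamma,\delta$ comparing
$a,l,r$ in its source and target. It satisfies one axiom for $\pi$ and one for
$\mu$. It is \emph{braided} when equipped with an invertible modification
\[
U:R_{HA,HA'}\cdot\chi\Rightarrow\chi\cdot HR_{A,A'}
\]
satisfying one axiom for each of $R_{(-|-,-)}$ and $R_{(-,-|-)}$. A
\emph{braided monoidal biequivalence} is a braided monoidal functor that is a
biequivalence of bicategories.

A \emph{Gray monoid} is a 2-category with a strictly associative and unital
tensor product, written as juxtaposition, which is a strict functor in each
variable. For $f:X\to X'$ and $g:Y\to Y'$ there is an invertible
\emph{interchanger} $fY\cdot X'g\Rightarrow Xg\cdot fY'$. It is natural in
2-cells and respects composition and identities in each variable, and it is
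compatible with tensoring by objects.

\begin{thm}[Gordon, Power and Street \cite{gps}; see {\cite[Chapter 10]{book}}]
\label{gpsthm}
Every monoidal bicategory receives a monoidal biequivalence from a Gray monoid.
\end{thm}

For a braiding on a Gray monoid, the two modifications have components
\[
R_{(X|Y,Z)}:R_{X,Y}Z\cdot YR_{X,Z}\Rightarrow R_{X,YZ},\qquad
R_{(X,Y|Z)}:XR_{Y,Z}\cdot R_{X,Z}Y\Rightarrow R_{XY,Z}.
\]
Each of the four axioms says that two procedures, applied to a given 1-cell,
yield the same 2-cell.
\begin{itemize}
\item[(B1)] Start from $XYR_{Z,W}\cdot XR_{Y,W}Z\cdot R_{X,W}YZ$. Either apply
$R_{(Y,Z|W)}$ to the first two factors and then $R_{(X,YZ|W)}$, or apply
$R_{(X,Y|W)}$ to the last two and then $R_{(XY,Z|W)}$.
\item[(B2)] Start from $R_{X,Y}ZW\cdot YR_{X,Z}W\cdot YZR_{X,W}$. Either apply
$R_{(X|Y,Z)}$ to the first two factors and then $R_{(X|YZ,W)}$, or apply
$R_{(X|Z,W)}$ to the last two and then $R_{(X|Y,ZW)}$.
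\item[(B3)] Start from
$XR_{Y,Z}W\cdot R_{X,Z}YW\cdot ZXR_{Y,W}\cdot ZR_{X,W}Y$. Either apply
$R_{(X,Y|Z)}$ to the first two factors, $R_{(X,Y|W)}$ to the last two, and then
$R_{(XY|Z,W)}$; or interchange the middle factors, apply $R_{(Y|Z,W)}$ to the
first two, $R_{(X|Z,W)}$ to the last two, and then $R_{(X,Y|ZW)}$.
\item[(B4)] Start from $R_{X,Y}Z\cdot YR_{X,Z}\cdot R_{Y,Z}X$. Either apply
$R_{(X|Y,Z)}$, then naturality of $R_{X,-}$ at $R_{Y,Z}$, then
$R_{(X|Z,Y)}^{-1}$; or apply $R_{(Y,X|Z)}$, then naturality of $R_{-,Z}$ at
$R_{X,Y}$, then $R_{(X,Y|Z)}^{-1}$.
\end{itemize}

\begin{defi}[Crans \cite{cr}]
A \emph{braided monoidal 2-category} is a Gray monoid with a braiding such that
$R_{I,-}$ and $R_{-,I}$ are identity adjoint equivalences, and $R_{(X|Y,Z)}$ and
$R_{(X,Y|Z)}$ are identities whenever one of $X,Y,Z$ is $I$.
\end{defi}

\section{Fundamental 2-groupoids}

This section describes the target of $T$. Since $\pi_2$ vanishes, all of its
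structure can be read off from the fundamental groupoid.

\begin{defi}
A bicategory is \emph{thin} if its 2-cells are invertible and any two parallel
2-cells are equal. If $B$ has invertible 2-cells, $hB$ denotes the category
obtained by identifying isomorphic 1-cells.
\end{defi}

A braided monoidal structure on $B$ induces one on $hB$.

\begin{lem}\label{thin}
Let $B$ and $C$ be thin bicategories.
\begin{enumerate}
\item A functor $F:B\to C$ is a biequivalence if $hF$ is an equivalence.
\item Every braided monoidal structure on $hB$ is induced by one on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
The hom-categories of $B$ and $C$ are equivalent to the hom-sets of $hB$ and
$hC$, which gives (1). For (2), choose representatives for the tensor products of
1-cells, and for the constraint morphisms and their inverses. Each required
2-cell exists because the corresponding diagram commutes in $hB$. Each axiom
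holds by thinness.
\end{proof}

Put $C_S=\coprod_n B(n,\R^2;S)$. The bicategory $\Pi_2C_S$ has the points of
$C_S$ as objects, paths as 1-cells, and homotopy classes of endpoint-fixing
homotopies as 2-cells. By Theorem \ref{config} and covering space theory it is
thin, and placing the letters of a word in a row gives an equivalence
\[
E:\B(S)\longrightarrow\Pi_1C_S=h\Pi_2C_S .
\]

\begin{defi}
A braided monoidal structure on $\Pi_2C_S$ is \emph{standard} if $E$ can be made
a braided monoidal functor for the induced structure on $\Pi_1C_S$.
\end{defi}

Standard structures exist by Lemma \ref{thin}(2), and we prove the main theorem
for all of them. The structure used in \cite{gur} is standard by construction.
It is transferred from the free algebra on $S$ over the little squares operad,
where the tensor product places configurations side by side and the braiding
exchanges them by a half-turn. On fundamental groupoids these operations are the
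juxtaposition of braids and the crossing of two cables.

\section{Strictification}

This section connects any braided monoidal bicategory to a braided monoidal
2-category by a span of strict functors. Strictness matters because it is what
the universal property of $\F(S)$ requires.

\subsection{Transport of a braiding}

The construction below is the usual pseudolimit of an arrow. Its use to replace
weak maps by strict ones goes back to two-dimensional monad theory \cite{bkp};
compare the cofibrancy theorem of Schommer-Pries \cite{sp}.

\begin{prop}\label{span}
Let $B$ be a braided monoidal bicategory, and let $H:G\to B$ be a monoidal
biequivalence from a Gray monoid.
\begin{enumerate}
\item There are a pseudonatural adjoint equivalence $R_{A,A'}:AA'\to A'A$ in $G$
and an invertible modification
$U:R_{HA,HA'}\cdot\chi\Rightarrow\chi\cdot HR_{A,A'}$.
\item For any such pair, $R$ extends uniquely to a braiding on $G$ for which
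$(H,U)$ is braided. Moreover there is a span of strict braided monoidal functors
$B\xleftarrow{\,p\,}P\xrightarrow{\,q\,}G$, both surjective on objects and
locally fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
Postcomposition with $H$ is a local equivalence of functor bicategories. Since
$\chi$ is an equivalence, this gives (1). For the same reason, the two axioms for
a braided monoidal functor can be solved uniquely for invertible modifications
$R_{(-|-,-)}$ and $R_{(-,-|-)}$ in $G$. We shall obtain (B1)--(B4) for these from
the span.

An object of $P$ is a triple $(X,e,A)$ with $e:X\to HA$ an equivalence in $B$. A
1-cell $(X,e,A)\to(X',e',A')$ is a triple $(f,\phi,g)$ with $f:X\to X'$,
$g:A\to A'$ and $\phi:f\cdot e'\cong e\cdot Hg$. A 2-cell is a pair of 2-cells,
one in $B$ and one in $G$, commuting with the isomorphisms $\phi$. The
projections $p$ and $q$ are strict and surjective on objects. They are locally
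fully faithful, because $H$ is and because $e,e'$ are equivalences.

The unit of $P$ is $(I,\iota,I)$, and the tensor product is
\[
(X,e,A)\otimes(X',e',A')=\big(X\otimes X',\ (e\otimes e')\cdot\chi,\ AA'\big).
\]
On 1-cells, the outer entries are tensored, and the middle entry is pasted from
$\phi\otimes\phi'$ and a naturality cell of $\chi$. The braiding of $P$ has the
braidings of $B$ and $G$ as outer entries. Its middle entry is
\[
R_{X,X'}\cdot(e'\otimes e)\cdot\chi
\;\cong\;(e\otimes e')\cdot R_{HA,HA'}\cdot\chi
\;\overset{U}{\Longrightarrow}\;(e\otimes e')\cdot\chi\cdot HR_{A,A'}.
\]
Define $a,l,r$ in the same way, using $\omega,\gamma,\delta$ in place of $U$. For
the adjoint inverses of all these 1-cells, use mates as middle entries. As $p$ is
locally fully faithful, all of the 2-cell data of $B$ now lift uniquely to $P$,
and all axioms hold there. So $P$ is braided monoidal and $p$ is strict.

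To see that $q$ is strict, we check that each constraint 2-cell of $B$, paired
with its counterpart in $G$, is a 2-cell of $P$.
\begin{itemize}
\item For the functoriality of the tensor product and unit, this is the
pseudonaturality of $\chi$ and $\iota$.
\item For the units and counits of the adjoint equivalences, it is the definition
of mates.
\item For the naturality cells of $a,l,r,R$, it follows from their
pseudonaturality in $B$ and the modification axioms for
$\omega,\gamma,\delta,U$.
\item For $\pi$, $\mu$, $R_{(-|-,-)}$ and $R_{(-,-|-)}$, the modification axiom in
$B$ moves the cell past the equivalences $e$. This leaves a condition at objects
of the form $HA$, which is the corresponding one of the four axioms for $H$.
\item In any monoidal bicategory, the two normalization axioms determine
$\lambda$ and $\rho$ from the other data: they express $1_I\otimes\lambda$ and
$\rho\otimes1_I$, and tensoring with $I$ is locally faithful. So $q$ preserves
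$\lambda$ and $\rho$ as well.
\end{itemize}
Finally, $q$ is surjective on objects, so the four braiding axioms pass from $P$
to $G$.
\end{proof}

\subsection{Units}

Given a braiding and any family of isomorphisms $R_{X,Y}\cong R'_{X,Y}$,
conjugating the remaining data gives a braiding with components $R'_{X,Y}$. We
call the two braidings \emph{isomorphic}.

\begin{lem}\label{units}
Every braiding on a Gray monoid is isomorphic to one that makes it a braided
monoidal 2-category.
\end{lem}

\begin{proof}
Since $R_{I,Y}$ is an equivalence, the 2-cell
$R_{(I,I|Y)}:R_{I,Y}\cdot R_{I,Y}\Rightarrow R_{I,Y}$ equals $R_{I,Y}\cdot u$ for
a unique isomorphism $u:R_{I,Y}\Rightarrow1$. After conjugating by these
isomorphisms, $R_{I,Y}$ and $R_{(I,I|Y)}$ are identities for all $Y$. In the same
way we make $R_{X,I}$ and $R_{(X|I,I)}$ identities for all $X\neq I$. We give the
identity components their identity adjoint equivalence data.

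Every remaining condition holds because an invertible idempotent is an identity.
Axiom (B3) at $(I,I,Z,W)$ says that $R_{(I|Z,W)}$ is idempotent. In particular
$R_{(X|I,I)}$ is now the identity for $X=I$ too. Then (B3) at $(X,Y,I,I)$ says
that $R_{(X,Y|I)}$ is idempotent. Axiom (B1) at $(X,I,I,W)$ and $(I,I,X,W)$ does
the same for $R_{(X,I|W)}$ and $R_{(I,X|W)}$. Axiom (B2) at $(X,Y,I,I)$ and
$(X,I,I,Y)$ does so for $R_{(X|Y,I)}$ and $R_{(X|I,Y)}$. Lastly, the modification
axioms for $R_{(I,I|-)}$ and $R_{(-|I,I)}$ say that the naturality cells of
$R_{I,-}$ and $R_{-,I}$ are idempotent.
\end{proof}

\begin{thm}[Strictification]\label{strict}
Every braided monoidal bicategory $B$ receives a braided monoidal biequivalence
from a braided monoidal 2-category $G$. The two are joined by a span
$B\xleftarrow{\,p\,}P\xrightarrow{\,q\,}G$ of strict braided monoidal functors
that are surjective on objects and locally fully faithful.
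\end{thm}

\begin{proof}
Take $H:G\to B$ from Theorem \ref{gpsthm}, and a braiding on $G$ from Proposition
\ref{span}. Replace the braiding using Lemma \ref{units}, and compose $U$ with the
resulting isomorphism, so that $H$ remains braided. Now apply Proposition
\ref{span}(2) to the new pair $(R,U)$.
\end{proof}

\section{Free braided monoidal bicategories}

This section proves coherence. We first describe the free objects, then show that
the free braided monoidal 2-category is thin, and finally deduce the weak case.

\subsection{Free structures}

The free braided monoidal bicategory $\F(S)$ is generated from $S$ by the
operations and constraint cells, subject to the axioms. Its 2-cells are
invertible. Each function from $S$ to the objects of a braided monoidal
bicategory extends uniquely to a strict braided monoidal functor out of
$\F(S)$.\footnote{In \cite{gur} the set $S$ is treated as a discrete bicategory,
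which also makes the unit constraints at each $1_s$ identities. The universal
property then applies to functions whose values have the same property. All the
functions used below are of this kind, since the unit constraints of $P$ are
formed componentwise. So either convention may be used.}

Let $\G(S)$ be the free braided monoidal 2-category on $S$, constructed in the
same way. Its objects are the words in $S$. A \emph{crossing} is a 1-cell
$c=LR_{X,Y}M$, where $L,X,Y,M$ are words and $X,Y$ are non-empty. It has an
adjoint inverse $c^*$, with unit $1\Rightarrow c\cdot c^*$ and counit
$\varepsilon:c^*\cdot c\Rightarrow1$. The 1-cells of $\G(S)$ are the composable
strings of crossings and inverse crossings, and all are equivalences. A string of
crossings alone is called \emph{positive}. Each 1-cell $f$ has an underlying
braid, which is what $f$ denotes in expressions such as $f\preceq\beta$ and
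$f^{-1}\beta$.

Number the gaps of a word of length $n$ from $0$ to $n$, so that gap $i$ has $i$
letters to its left. A crossing out of this word is determined by its three
\emph{cuts} $a<i<b$, the gaps that separate the \emph{blocks} $L,X,Y,M$. We write
$c=(a,i,b)$ and call $i$ the \emph{pivot}. The crossing $s_i=(i-1,i,i+1)$ has
braid $\sigma_i$.

A 1-cell or 2-cell \emph{lies in} a block if it is a cell on that block, tensored
with the other blocks. If a 1-cell $f$ lies in a block of $c$, there is an
isomorphism
\[
N(c,f):f\cdot c\Rightarrow c\cdot f .
\]
It is a naturality cell of $R$ if the block is $X$ or $Y$, and an interchanger or
its inverse if the block is $L$ or $M$. Here, and below, we use the same letter
for a cell and for its copy after blocks have been moved or relabelled.

\begin{defi}
A \emph{triangle} is a 2-cell $LR_{(X|Y,Z)}M$ or $LR_{(X,Y|Z)}M$ with $X,Y,Z$
non-empty. A \emph{square} is a 2-cell $N(c,f)$ in which $f$ is a crossing. A
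\emph{face} is a triangle or a square.
\end{defi}

A triangle has the form $c_1\cdot c_2\Rightarrow c$, where $c_1$ is obtained from
$c$ by moving one outer cut closer to the pivot. Each such move comes from
exactly one triangle.

Every 2-cell of $\G(S)$ is a vertical composite of whiskered faces, units,
counits and their inverses. Indeed, an interchanger or naturality cell at a
composite is pasted from those at its factors. Those involving inverse crossings
are obtained from squares by taking mates and inverses. The constraints with an
empty argument are identities.

Besides (B1)--(B4), we use the following two consequences of the definitions.
\begin{itemize}
\item[(N1)] On each block, $N(c,-)$ respects composition and is natural in
2-cells. In particular, if $\kappa:f\Rightarrow g$ lies in a block of $c$, then
\[
N(c,g)\circ(\kappa\cdot c)=(c\cdot\kappa)\circ N(c,f).
\]
\item[(N2)] If $\kappa:c_1\cdot c_2\Rightarrow c$ is a triangle and $f$ lies in
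one of its five blocks $L,X,Y,Z,M$, then
\[
N(c,f)\circ(f\cdot\kappa)=
(\kappa\cdot f)\circ(c_1\cdot N(c_2,f))\circ(N(c_1,f)\cdot c_2).
\]
\end{itemize}
For the outer blocks $L$ and $M$, both are properties of the interchanger. For
the inner blocks, (N1) is the pseudonaturality of $R$, and (N2) is the
modification axiom for $R_{(-|-,-)}$ or $R_{(-,-|-)}$.

\subsection{Braided monoidal 2-categories}

Fix a word $W$ of length $n$. For $\beta\in\Br_n$, let $W_\beta$ be the unique
word that $\beta$ carries to $W$. A 1-cell $f$ out of $W_\beta$ then has target
$W_{f^{-1}\beta}$. When we say that a 1-cell divides $\beta$, it is understood to
have source $W_\beta$. A face divides $\beta$ if its source does.

We shall choose, for each positive braid $\beta$, a 1-cell $t_\beta:W_\beta\to W$
and isomorphisms
\[
\theta_c^\beta:c\cdot t_{c^{-1}\beta}\Rightarrow t_\beta
\qquad\text{for all crossings }c\preceq\beta .
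\]
These extend to all positive 1-cells dividing $\beta$ by the rules
\begin{equation}\label{extend}
\theta_1^\beta=1,\qquad
\theta_{f\cdot g}^\beta=\theta_f^\beta\circ\big(f\cdot\theta_g^{f^{-1}\beta}\big).
\end{equation}
Call a 2-cell $\alpha:f\Rightarrow g$ \emph{flat at $\beta$} if
\[
\theta_g^\beta\circ(\alpha\cdot t_{f^{-1}\beta})=\theta_f^\beta .
\]
Vertical composites and inverses of flat 2-cells are flat. By \eqref{extend} and
the interchange law for 2-cells, a whiskered cell $h\cdot\alpha\cdot k$ whose
source divides $\beta$ is flat at $\beta$ if $\alpha$ is flat at $h^{-1}\beta$.

\begin{prop}\label{key}
The cells $t_\beta$ and $\theta_c^\beta$ can be chosen so that every face is flat
at every positive braid that it divides.
\end{prop}

\begin{proof}
We use induction on the length of $\beta$, starting with $t_1=1_W$. Let
$\beta\ne1$, and suppose that the choices have been made for all shorter braids.
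For a crossing $c\preceq\beta$ put $V_c=c\cdot t_{c^{-1}\beta}$. A 2-cell
$\alpha:c\cdot u\Rightarrow d\cdot v$ between positive 1-cells dividing $\beta$,
with first crossings $c$ and $d$, induces an isomorphism
\[
\lead{\alpha}=(d\cdot\theta_v)\circ(\alpha\cdot t)\circ(c\cdot\theta_u)^{-1}
:V_c\Rightarrow V_d .
\]
This uses only the choices already made. Our task is to find $t_\beta$ and
isomorphisms $\theta_c:V_c\Rightarrow t_\beta$ such that
\begin{equation}\label{goal}
\theta_d\circ\lead{\kappa}=\theta_c
\qquad\text{for every face }\kappa:c\cdot u\Rightarrow d\cdot v
\text{ dividing }\beta .
\end{equation}

The operation $\lead{-}$ preserves vertical composition, and
$\lead{\alpha\cdot k}=\lead{\alpha}$ by \eqref{extend}. If a face is applied
anywhere after the first crossing, the resulting 2-cell induces the identity, by
the inductive hypothesis. This gives the rule that we use throughout:
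\begin{quote}
\emph{An equation between composites of whiskered faces, with source dividing
$\beta$, yields an equation between the isomorphisms $\lead{\kappa}$, in which
only the faces applied at the very start of a 1-cell are retained.}
\end{quote}
Let $J=\{i:\sigma_i\preceq\beta\}$, a non-empty set, and write $V_i=V_{s_i}$ for
$i\in J$.

\medskip\noindent\emph{Step 1: triangles.}
If $c=(a,i,b)$ divides $\beta$, then so does every crossing obtained by moving its
outer cuts inwards. In particular $i\in J$. Any sequence of such moves from $c$
to $s_i$ gives, through its triangles, an isomorphism $V_i\cong V_c$. By the
rule, (B1) says that two successive moves of the left cut induce the same
isomorphism as the single combined move. Axiom (B2) says the same of the right
cut, and (B3) says that a move of the left cut commutes with a move of the right
cut. So the isomorphism $V_i\cong V_c$ is independent of the sequence. We use it
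to identify $V_c$ with $V_i$. Then $\lead{\kappa}=1$ for every triangle $\kappa$.

\medskip\noindent\emph{Step 2: squares.}
Let $\kappa:f\cdot u\Rightarrow g\cdot v$ be a face with first crossings $f$ and
$g$. Suppose that it lies in a block of a crossing $c$, and that
$f\cdot u\cdot c\preceq\beta$. The rule applied to (N1) gives
\begin{equation}\label{natural}
\lead{N(c,g)}\circ\lead{\kappa}=\lead{N(c,f)} .
\end{equation}

Now let $N(c,f)$ be any square dividing $\beta$, where $f$ has pivot $i$ and $c$
has pivot $j$. Gap $i$ is interior to a block of $c$, so it is not a cut of $c$,
and $i\neq j$. We claim that $\lead{N(c,f)}:V_i\Rightarrow V_j$ depends only on
$i$ and $j$.

Equation \eqref{natural}, with $\kappa$ a triangle, shows that $\lead{N(c,f)}$ is
unchanged when an outer cut of $f$ is moved inwards. So we may take $f=s_i$. The
rule applied to (N2) shows that $\lead{N(c,s_i)}$ is unchanged when an outer cut
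of $c$ is moved inwards to any gap other than $i$. So we may take $c$ to be the
smallest crossing with pivot $j$ and no cut at $i$, namely
\[
c_{ij}=\begin{cases}
s_j & \text{if } |i-j|>1,\\
(j-2,\,j,\,j+1) & \text{if } i=j-1,\\
(j-1,\,j,\,j+2) & \text{if } i=j+1.
\end{cases}
\]
This proves the claim.

The square $\kappa_{ij}=N(c_{ij},s_i)$ has braid $\Delta_{\{i,j\}}$. By Theorem
\ref{garside}(1) it divides $\beta$ for all distinct $i,j\in J$. Put
$\tau_{ij}=\lead{\kappa_{ij}}:V_i\Rightarrow V_j$ and $\tau_{ii}=1$. Then
\[
\tau_{ji}=\tau_{ij}^{-1}.
\]
For $|i-j|>1$ this holds because $\kappa_{ij}$ and $\kappa_{ji}$ are an
interchanger and its inverse. For $j=i+1$ it is the rule applied to (B4): apart
from triangles, the two sides of that axiom are $\kappa_{ji}^{-1}$ and
$\kappa_{ij}$.

\medskip\noindent\emph{Step 3: the cocycle condition.}
Let $i<j<k$ belong to $J$. Choose a face $\kappa$, and a crossing $c$ with
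$\kappa$ lying in one of its blocks, as follows.
\[
\begin{array}{l|c|c}
 & \kappa & c\\ \hline
j>i+1 & \kappa_{jk} & s_i\\
j=i+1,\ k>j+1 & \kappa_{ij} & s_k\\
j=i+1,\ k=j+1 & \kappa_{ij} & (i-1,\,k,\,k+1)
\end{array}
\]
In each case, the source of $\kappa$ followed by $c$ has braid
$\Delta_{\{i,j,k\}}$, which divides $\beta$ by Theorem \ref{garside}(1). So
\eqref{natural} applies. By Step 2 it reads $\tau_{ki}\circ\tau_{jk}=\tau_{ji}$
in the first case, and $\tau_{jk}\circ\tau_{ij}=\tau_{ik}$ in the other two.
Since $\tau_{ji}=\tau_{ij}^{-1}$, it follows that
$\tau_{jk}\circ\tau_{ij}=\tau_{ik}$ for all $i,j,k\in J$, in any order.

\medskip
Choose $k\in J$. Put $t_\beta=V_k$, and put $\theta_c=\tau_{ik}$ when $c$ has
pivot $i$. Then \eqref{goal} holds for triangles by Step 1, and for squares by
Steps 2 and 3.
\end{proof}

\begin{thm}[Coherence for braided monoidal 2-categories]\label{semistrict}
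The 2-category $\G(S)$ is thin.
\end{thm}

\begin{proof}
All 2-cells are invertible, so it suffices to show that every
$\alpha:f\Rightarrow f$ is the identity. Let $W$ be the source of $f$, and make
the choices of Proposition \ref{key}.

We first extend $\theta$ to inverse crossings. For a crossing $c\preceq\beta$ and
$\beta'=c^{-1}\beta$, put
\[
\theta_{c^*}^{\beta'}=(\varepsilon\cdot t_{\beta'})\circ(c^*\cdot\theta_c^\beta)^{-1}
:\ c^*\cdot t_\beta\Rightarrow t_{\beta'} .
\]
Then \eqref{extend} defines $\theta_g^\beta$ for every 1-cell $g$ all of whose
initial segments divide $\beta$. For such 1-cells, flatness has the same meaning
and the same closure properties as before. The counit of $c$ is flat at $\beta'$
by definition, and the unit is flat at $\beta$ by a triangle identity.

Write $\alpha$ as a composite
$f=f_0\Rightarrow f_1\Rightarrow\dots\Rightarrow f_r=f$ of whiskered faces,
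units, counits and their inverses. By Theorem \ref{garside}(2), some
$\beta=\Delta^{2m}$ is divisible by every initial segment of every $f_i$. Since
$\beta$ is pure, $W_\beta=W$. Each step of the composite is flat at $\beta$, and
hence so is $\alpha$:
\[
\theta_f^\beta\circ(\alpha\cdot t_{f^{-1}\beta})=\theta_f^\beta .
\]
As $\theta_f^\beta$ is invertible and $t_{f^{-1}\beta}$ is an equivalence,
$\alpha$ is the identity.
\end{proof}

\subsection{Braided monoidal bicategories}

We can now prove the main result. Taking $S$ to be a singleton gives the
statement for unlabelled configurations.

\begin{thm}[Coherence for braided monoidal bicategories]\label{main}
Let $S$ be a set. Then $\F(S)$ is thin. For any standard structure on the target,
the strict braided monoidal functor
\[
T:\F(S)\longrightarrow\Pi_2\Big(\coprod_{n}B(n,\R^2;S)\Big)
\]
sending $s\in S$ to the point $(0,0)$ with label $s$ is a braided monoidal
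biequivalence.
\end{thm}

\begin{proof}
Apply Theorem \ref{strict} to $\F(S)$, obtaining a span
$\F(S)\xleftarrow{\,p\,}P\xrightarrow{\,q\,}G$. Choose a lift along $p$ of each
element of $S$. This gives a strict braided monoidal functor $j:\F(S)\to P$, and
$pj=1$ by the universal property. So $j$ is locally faithful, and therefore so is
$qj$. Since $G$ is a braided monoidal 2-category, the universal properties factor
$qj$ as
\[
\F(S)\longrightarrow\G(S)\longrightarrow G .
\]
The first functor is then locally faithful, and $\F(S)$ is thin by Theorem
\ref{semistrict}.

Braided monoidal categories are the braided monoidal bicategories with only
identity 2-cells. The universal property therefore shows that $h\F(S)$ is the
free braided monoidal category on $S$. Let $Q:h\F(S)\to\B(S)$ be the equivalence
of Theorem \ref{joyalstreet}. The braided monoidal functors $hT$ and $EQ$ have
isomorphic values on $S$. Their monoidal constraints extend these isomorphisms,
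by induction, to all objects. The extension is natural with respect to
$a,l,r,R$ and tensor products of morphisms, and hence with respect to all
morphisms. So $hT\cong EQ$ is an equivalence. The source and target of $T$ are
thin, so $T$ is a biequivalence by Lemma \ref{thin}(1).
\end{proof}

\begin{cor}
Two parallel 1-cells of $\F(S)$ with the same underlying braid have exactly one
2-cell between them. Two with different braids have none.
\end{cor}

\begin{proof}
The functor $Q$ is faithful and $\F(S)$ is thin.
\end{proof}

\begin{rem}
The proof that $\F(S)$ is thin used only Theorems \ref{garside} and \ref{gpsthm}.
Topology enters only in identifying the target of $T$.
\end{rem}

\end{document}
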